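\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}

\begin{document}

\title{Special Lagrangian twisted conormal bundles \\ that admit no austere base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Karigiannis--Leung equations for special Lagrangian twisted conormal bundles over tangent varieties of minimal submanifolds of rank two. For all $5\le p<n$ this gives special Lagrangian submanifolds of $\C^n$, with a $p$-dimensional base, which are not even locally congruent to a twisted conormal bundle over an austere submanifold of positive codimension. One such example in $\C^6$ is explicit and complete. We also find a four-dimensional base which is neither austere nor a cylinder. Hence the dichotomy proved by Ivey--Karigiannis for three-dimensional bases fails in every higher dimension.
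\end{abstract}

\tableofcontents

\section{Introduction} \label{introsec}

This paper concerns special Lagrangian submanifolds of $\C^n=T^*\R^n$ that are affine bundles over a submanifold $L^p$ of $\R^n$. A closed $1$-form $\mu$ on $L$ translates the fibres of the conormal bundle, and the result is a Lagrangian submanifold $X_\mu=N^*L+\mu$, the \emph{twisted conormal bundle} with \emph{base} $L$. Following~\cite{IK}, we call $(L,\mu)$ a \emph{twisted-austere pair} when $X_\mu$ is special Lagrangian.

For $\mu=0$, Harvey--Lawson~\cite{HL} proved that this happens exactly when $L$ is \emph{austere}, meaning that the spectrum of each shape operator is symmetric about zero. Austere submanifolds are in particular minimal. The twisting was introduced by Borisenko~\cite{Bo}, and Karigiannis--Leung~\cite[Theorem 2.3]{KL} derived the equations on $(L,\mu)$ for all $p$ and $n$. Their system is overdetermined for $p\ge3$, and they suggested~\cite[Remark 2.7]{KL} that it should have solutions with $L$ not austere. The strongest result known to us is the classification for $p\le3$ by Ivey--Karigiannis~\cite{IK}, according to which the base is either austere or a cylinder. The cylinders need not be austere, but a unitary change of coordinates turns their twisted conormal bundles into ones over minimal surfaces (Remark~\ref{lowdimrmk}). So for $p\le3$ the non-austere bases produce no additional special Lagrangian submanifolds. In another direction, Merkel~\cite{Me} carried the constructions of~\cite{KL} over to the Bryant--Salamon metrics, and showed that conormal bundles in the Stenzel metric cannot be twisted.

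Our aim is to show that non-austere bases are unavoidable in higher dimensions. We take $L$ to be the union of the tangent spaces of a minimal submanifold whose Gauss map has rank two. Such an $L$ fibres over a Riemann surface carrying two holomorphic differentials $Q_+$ and $Q_-$, and it is minimal only when $Q_+=0$, apart from the totally geodesic case. We twist by a $1$-form $\eta$ on the surface and by the differential of a fibrewise quadratic function with coefficient $\lambda$. Theorem~\ref{mainthm} says that the result is special Lagrangian if and only if $\eta$ is harmonic, $\lambda$ is holomorphic, and
\begin{equation*}
Q_+ + \lambda^2 Q_- \, = \, 0.
\end{equation*}
Where $Q_+Q_-\neq0$, this is solved by taking a square root. From this we deduce Theorem~\ref{essentialthm}: \emph{for all $5\le p<n$ there is a twisted-austere pair $(L^p,\mu)$ in $\R^n$ such that no open subset of $X_\mu$ is congruent to part of a twisted conormal bundle over a minimal submanifold of positive codimension.} Codimension zero has to be excluded, since every Lagrangian submanifold is locally a graph. Theorem~\ref{completethm} gives a complete example with the same property. Theorem~\ref{fourthm} treats $p=4$ by a different method, and it follows that \emph{the alternative ``austere or a cylinder'' holds in dimension $p$ if and only if $p\le3$.}

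Several ingredients come from earlier work. Austere submanifolds of rank two were described by Bryant~\cite{Br} in dimension three and by Dajczer--Florit~\cite{DF} in general. Section~\ref{ranktwosec} recasts part of their theory, including the relation between minimality and circular ellipses of curvature. The $Q_\pm$ are versions of the classical Hopf differentials of minimal surfaces in spheres~\cite{Ca}. The cylinders of~\cite{IK} already show that a twist can compensate for the mean curvature of the base. Minimal surfaces in $S^5$ with non-circular ellipse of curvature, which are the simplest input for our construction, were used by Bolton--Vrancken~\cite{BV} to produce ruled minimal Lagrangian submanifolds of $\C P^3$.

Section~\ref{reviewsec} recalls the equations and draws a consequence valid for all $p$. Section~\ref{constructionsec} contains the construction, and Section~\ref{essentialsec} shows that it cannot be reduced to austere bases. Two explicit examples occupy Section~\ref{examplesec}, and Section~\ref{conclusionsec} lists what remains open. The appendices prove an existence lemma and a general position lemma needed in Section~\ref{essentialsec}.

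\begin{rmk}
Submanifolds are connected and immersed, and open subsets are understood to be nonempty. \emph{Congruent} subsets of $\C^n$ differ by a unitary map and a translation. Points of $T^*\R^n$ are written as pairs $(x,y)$, with complex structure $(x,y)\mapsto(-y,x)$. The dot product is extended complex bilinearly to $\R^n\otimes\C$, and $|v|^2=v\cdot\bar v$.
\end{rmk}

\section{Review of the twisted-austere equations} \label{reviewsec}

Let $x:L^p\to\R^n$ be an immersion of codimension $q=n-p$. For a $1$-form $\mu$ on $L$ we have
\begin{equation*}
X_\mu \, = \, \{(x,y) : \, x\in L, \ y\cdot dx=\mu \text{ on } T_xL\}.
\end{equation*}
Put $B=\nabla\mu$, and let $A^\nu=d\nu\cdot dx$ be the second fundamental form in the normal direction $\nu$. A local section of $X_\mu\to L$ has the form $y=\mu^\sharp+\nu$, and it satisfies
\begin{equation} \label{dydxeq}
dy\cdot dx \, = \, B+A^\nu .
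\end{equation}

\begin{thm}[Karigiannis--Leung {\cite[Proposition 2.2 and Theorem 2.3]{KL}}] \label{KLthm}
The Lagrangian condition for $X_\mu$ is $d\mu=0$. When it holds, $X_\mu$ is special Lagrangian with phase $\pm e^{i\theta}$ if and only if
\begin{equation} \label{KLeq}
\imag\left(e^{i\phi}\det\left(I+i(B+A^\nu)\right)\right) \, = \, 0 \qquad \text{for all normal vectors } \nu,
\end{equation}
where $\phi=\frac\pi2q-\theta$ and matrices are taken in an orthonormal frame.
\end{thm}

The $p+1$ equations displayed in~\cite{KL} come from expanding~\eqref{KLeq} in powers of $\nu$.

Conversely, a Lagrangian submanifold on which $(x,y)\mapsto x$ has constant rank is locally a twisted conormal bundle. Indeed, $y\cdot dx$ is closed on it and vanishes on the fibres, so it descends to a closed form $\mu$ on the image. The submanifold then lies in $X_\mu$ and has the same dimension.

The next proposition extends to all dimensions some restrictions found for $p=3$ in~\cite[Section 3]{IK}.

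\begin{prop} \label{signatureprop}
Let $(L,\mu)$ be a twisted-austere pair. Then each $A^\nu$ has equally many positive and negative eigenvalues, and
\begin{equation} \label{kernelphaseeq}
\phi+\tr\arctan\left(B|_{\ker A^\nu}\right) \, \in \, \pi\mathbb Z .
\end{equation}
If $p$ is odd or $\sin\phi\ne0$, then every point of a dense open subset of $L$ lies on a line segment in $L$.
\end{prop}
\begin{proof}
By~\eqref{KLeq}, the continuous function $\phi+\tr\arctan(B+tA^\nu)$ of $t$ takes values in $\pi\mathbb Z$, so it is constant. As $t\to\pm\infty$, the eigenvalues of $B+tA^\nu$ that stay bounded converge to those of the restricted form $B|_{\ker A^\nu}$. The others diverge with the signs of the nonzero eigenvalues of $tA^\nu$. The two limits are therefore the left side of~\eqref{kernelphaseeq} plus or minus $\frac\pi2$ times the signature of $A^\nu$. This proves the first two claims.

If some $A^\nu$ is invertible, it follows that $p$ is even and $\sin\phi=0$. Otherwise the map $(x,y)\mapsto y$ on the Lagrangian $N^*L$ is nowhere immersive, its kernel being isomorphic to $\ker A^y$. Where its rank is locally constant, the converse above, with $x$ and $y$ interchanged, shows that its fibres are open in affine subspaces. These fibres project to the required segments.
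\end{proof}

\begin{rmk} \label{lowdimrmk}
By~\cite{IK}, the base of a twisted-austere pair is minimal if $p\le2$, and is austere or a cylinder if $p=3$. Suppose that $L=\R\times L_0^2$, and work near a point where some $A^\nu\ne0$. Then~\eqref{kernelphaseeq} gives $\partial y_1/\partial x_1=-\tan\phi$, so $x_1\sin\phi+y_1\cos\phi$ is a function on $L_0$. Rotate the first complex coordinate so that this function becomes its real part. The new base is a surface, and hence is austere.
\end{rmk}

\section{Twisting over tangent varieties} \label{constructionsec}

We first describe the bases, and then decide which twists make them twisted-austere.

\subsection{Minimal submanifolds of rank two and their tangent varieties} \label{ranktwosec}

Let $\Sigma$ be a connected Riemann surface with local coordinate $z$. Consider a map $x_0:\Sigma\to\R^n$ and an orthogonal decomposition into smooth subbundles
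\begin{equation*}
\Sigma\times\R^n \, = \, D\oplus H\oplus K,
\end{equation*}
where $H$ is oriented of rank two. Thus $H_\C=\cH\oplus\bar\cH$ is a sum of two isotropic line bundles. We call these data an \emph{austere splitting} if
\begin{equation} \label{splittingeq}
(x_0+u)_z\in D_\C\oplus\cH, \qquad\qquad k_z\in K_\C\oplus\bar\cH
\end{equation}
for all local sections $u$ of $D$ and $k$ of $K$. Interchanging $D$ with $K$ and $\cH$ with $\bar\cH$, and replacing $x_0$ by $0$, gives the \emph{dual} austere splitting.

Every minimal immersion $m:M\to\R^n$ whose Gauss map has constant rank two locally determines an austere splitting. The fibres of the Gauss map are open in affine spaces $x_0+D$, parametrized by a surface $\Sigma$. We let $K$ be the normal bundle and write $TM=D\oplus H$. Then $(dk)_H=A^k\circ(dm)_H$ as maps $T\Sigma\to H$, and $A^k$ is antilinear on $H$ because it is symmetric and trace-free. The left side is constant along each fibre, and it is nonzero for some $k$. So the complex structure on $T\Sigma$ that makes $(dm)_H$ complex linear does not depend on the point of the fibre, and~\eqref{splittingeq} follows.

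The induced connection makes $\cH$ a holomorphic line bundle. Let $\xi$ be a local holomorphic frame, and put
\begin{equation*}
h=|\xi|^2, \qquad \xi^*=\bar\xi/h, \qquad \gamma=(\log h)_z .
\end{equation*}
By~\eqref{splittingeq}, there are sections $a$ of $K_\C$ and $b$ of $D_\C$ such that
\begin{equation} \label{structureeq}
\xi_z=\gamma\xi+a, \qquad \xi_{\bar z}=h\bar b, \qquad \xi^*_z=-\gamma\xi^*+b, \qquad \xi^*_{\bar z}=\bar a/h .
\end{equation}
Multiplying $\xi$ by a holomorphic function multiplies $a$ by that function and divides $b$ by it. Duality interchanges $(\xi,a)$ with $(\xi^*,b)$. We define
\begin{equation*}
Q_+ \, = \, a\cdot a, \qquad\qquad Q_- \, = \, b\cdot b .
\end{equation*}
These represent quadratic differentials with values in $\cH^{-2}$ and $\cH^2$, respectively.

\begin{lemma} \label{hololemma}
We have $a_{\bar z}=-h^{-1}|a|^2\xi$ and $b_{\bar z}=-h|b|^2\xi^*$. In particular $Q_+$ and $Q_-$ are holomorphic.
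\end{lemma}
\begin{proof}
The $K$-component of $\xi_{z\bar z}=\xi_{\bar zz}$ says that $a_{\bar z}$ has no $K$-component. By~\eqref{splittingeq} it is then a multiple of $\xi$, with coefficient $a_{\bar z}\cdot\xi^*=-a\cdot\xi^*_{\bar z}=-|a|^2/h$. The formula for $b$ is the dual statement.
\end{proof}

From now on we assume that the splitting is \emph{nondegenerate}, meaning that $a\wedge\bar a\ne0$ everywhere. Its \emph{tangent variety} $L$ is the set of points of $D\oplus H$ with nonzero $H$-component, mapped to $\R^n$ by
\begin{equation*}
x \, = \, x_0+u+c\,\xi+\bar c\,\bar\xi, \qquad u\in D, \quad c\in\C\setminus\{0\}.
\end{equation*}
It has dimension $p=\operatorname{rank}D+4$. From~\eqref{splittingeq} and~\eqref{structureeq} we get
\begin{equation} \label{dxeq}
dx \, = \, \omega_0+2\real(\omega_1\xi+\omega_2a),
\end{equation}
where $\omega_0$ is a $D$-valued $1$-form and
\begin{equation} \label{coframeeq}
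\omega_1=dc+\chi\,dz, \qquad \omega_2=c\,dz, \qquad \chi=\gamma c-u\cdot b+(x_0)_z\cdot\xi^* .
\end{equation}
Hence $x$ is an immersion with coframe $(\omega_0,\omega_1,\omega_2)$. Its normal bundle is $N=\{k\in K: k\cdot a=0\}$, and its metric is
\begin{equation} \label{metriceq}
g \, = \, \omega_0\cdot\omega_0+2h|\omega_1|^2+2|a|^2|\omega_2|^2+2\real(Q_+\omega_2^2).
\end{equation}
For a section $\nu$ of $N$, the derivative $d\nu$ is orthogonal to $D\oplus H$, and $d\nu\cdot a=-(\nu\cdot a_z)dz$ by Lemma~\ref{hololemma}. Therefore
\begin{equation} \label{Aeq}
A^\nu=-2\real\left(\frac{\nu\cdot a_z}{c}\,\omega_2^2\right), \qquad\qquad \tr A^\nu=\frac{2\real\left(c^{-1}(\nu\cdot a_z)\bar Q_+\right)}{|a|^4-|Q_+|^2}.
\end{equation}
Since $c$ varies freely, an open subset of $L$ on which $Q_+\ne0$ is minimal only if it is totally geodesic.

\subsection{The special Lagrangian condition} \label{SLsec}

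A section of $\cH^{-2}$ is a quadratic form on $\cH$. We write $\lambda$ both for the section and for its value on $\xi$, so that $\lambda c^2$ is a globally defined function on $L$. Given also a real $1$-form $\eta$ on $\Sigma$, pulled back to $L$, we set
\begin{equation} \label{mueq}
\mu \, = \, d\real(\lambda c^2)+\eta .
\end{equation}

\begin{thm} \label{mainthm}
Let $L$ be the tangent variety of a nondegenerate austere splitting, and suppose that no open subset of $L$ is totally geodesic. Let $\mu$ be given by~\eqref{mueq}, with $\lambda$ and $\eta$ smooth. Then $X_\mu$ is special Lagrangian if and only if $\eta$ is \emph{harmonic} (closed and coclosed), $\lambda$ is \emph{holomorphic}, and
\begin{equation} \label{maineq}
Q_++\lambda^2Q_- \, = \, 0 .
\end{equation}
The phase is then $\pm i^q$.
\end{thm}
\begin{proof}
The Lagrangian condition is $d\eta=0$, so we may assume that locally $\eta=d\psi$ with $\psi$ real. We will compute the symmetric tensor~\eqref{dydxeq}, and then the determinant in~\eqref{KLeq}.

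Put $\epsilon=\overline{\lambda_{\bar z}}$ and $f=\frac12\lambda_zc^2+\frac12\epsilon\bar c^2+\psi_z$. Then $\mu=2\real(\lambda c\,dc+f\,dz)$. By~\eqref{dxeq} and~\eqref{coframeeq}, the fibres of $X_\mu$ are given by
\begin{equation} \label{yeq}
y_D=0, \qquad y\cdot\xi=\lambda c, \qquad y\cdot a=\frac fc-\lambda\chi .
\end{equation}
Let $y$ be a local section. For a section $v$ of $D$ we have $(dv)_H=-2\real((v\cdot b)\xi\,dz)$ and $(dv)_K=0$. Differentiating $y\cdot v=0$ therefore gives
\begin{equation} \label{dyDeq}
(dy)_D \, = \, \kappa, \qquad \text{where } \kappa=2\real(\lambda b\,\omega_2).
\end{equation}
Differentiating the second equation of~\eqref{yeq} gives
\begin{equation} \label{dyxieq}
dy\cdot\xi \, = \, d(\lambda c)-\left(\gamma\lambda c+\frac fc-\lambda\chi\right)dz \, = \, \lambda\omega_1+\sigma\omega_2+\bar\tau\bar\omega_2,
\end{equation}
where
\begin{equation} \label{sigmaeq}
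\sigma=\delta-\frac{\psi_z}{c^2}-\frac{\epsilon\bar c^2}{2c^2}, \qquad \delta=\tfrac12\lambda_z-\gamma\lambda, \qquad \tau=\frac{\epsilon\bar c}{c}.
\end{equation}
Since $dy\cdot dx$ is symmetric, these formulas determine it up to terms in $\omega_2$ and $\bar\omega_2$ alone. Thus
\begin{equation} \label{Beq}
dy\cdot dx \, = \, 2\,\omega_0\cdot\kappa+2\real\left(\lambda\omega_1^2+2\sigma\omega_1\omega_2+2\tau\bar\omega_1\omega_2+\rho\,\omega_2^2\right)+2r|\omega_2|^2
\end{equation}
for a complex function $\rho$ and a real function $r$. By~\eqref{Aeq}, replacing $y$ by $y+t\nu$ subtracts $t(\nu\cdot a_z)/c$ from $\rho$ and changes nothing else.

We now find the determinant of the complex quadratic form $g+i\,dy\cdot dx$. The terms containing $\omega_0$ are
\begin{equation*}
\omega_0\cdot\omega_0+2i\,\omega_0\cdot\kappa \, = \, (\omega_0+i\kappa)\cdot(\omega_0+i\kappa)+2\real(\lambda^2Q_-\omega_2^2)+2|\lambda|^2|b|^2|\omega_2|^2 .
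\end{equation*}
The substitution $\omega_0\mapsto\omega_0+i\kappa$ has determinant one. Put $R=Q_++\lambda^2Q_-$ and $\ell=|a|^2+|\lambda|^2|b|^2$. Using the basis $\omega_1,\bar\omega_1,\omega_2,\bar\omega_2$, we see that $\det(I+i(B+A^\nu))$ is a positive multiple of
\begin{equation*}
\det\begin{pmatrix} i\lambda&h&i\sigma&i\bar\tau\\ h&i\bar\lambda&i\tau&i\bar\sigma\\ i\sigma&i\tau&R+i\rho&\ell+ir\\ i\bar\tau&i\bar\sigma&\ell+ir&\bar R+i\bar\rho\end{pmatrix}.
\end{equation*}
The upper left $2\times2$ block has determinant $-\Delta$, where $\Delta=h^2+|\lambda|^2$. Its Schur complement has the same form as the lower right block, with $R,\rho,\ell,r$ replaced by
\begin{align*}
R'&=R+\frac{2h\sigma\tau}{\Delta}, & \rho'&=\rho-\frac{\bar\lambda\sigma^2+\lambda\tau^2}{\Delta}, \\
\ell'&=\ell+\frac{h(|\sigma|^2+|\tau|^2)}{\Delta}, & r'&=r-\frac{2\real(\bar\lambda\sigma\bar\tau)}{\Delta}.
\end{align*}
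Hence the determinant is $\Delta$ times
\begin{equation} \label{deteq}
\ell'^{\,2}-r'^{\,2}-|R'|^2+|\rho'|^2+2i\left(\ell'r'-\real(R'\bar\rho')\right).
\end{equation}

Suppose that $X_\mu$ is special Lagrangian. Fix a point of $\Sigma$ and a vector $\nu\in N$ with $\nu\cdot a_z\ne0$. By hypothesis such points are dense. Along $y+t\nu$, the expression~\eqref{deteq} is quadratic in $t$ with positive leading coefficient. This forces $e^{i\phi}=\pm1$, so~\eqref{deteq} must be real. The coefficient of $t$ in its imaginary part gives
\begin{equation*}
\real\left(\overline{\nu\cdot a_z}\;cR'\right)=0 \qquad \text{for all } c\ne0 .
\end{equation*}
On the circle $|c|=1$, equation~\eqref{sigmaeq} gives
\begin{equation*}
cR' \, = \, Rc+\frac{2h\epsilon}{\Delta}\left(\delta c^{-1}-\psi_zc^{-3}-\tfrac12\epsilon c^{-5}\right).
\end{equation*}
The Fourier modes of order $\pm5$ show that $\epsilon=0$, and then those of order $\pm1$ show that $R=0$. By continuity, $\lambda$ is holomorphic and~\eqref{maineq} holds on all of $\Sigma$.

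It remains to prove that, when $\epsilon=R=0$, the expression~\eqref{deteq} is real exactly when $\psi$ is harmonic. In this case $R'=0$, $r'=r$ and $\ell'>0$, so the condition is $r=0$. By~\eqref{Beq}, $r$ is the coefficient of $\bar\omega_2$ in $dy\cdot a$. Differentiating $\omega_1=\xi^*\cdot dx$, we obtain
\begin{equation*}
d\chi\wedge dz \, = \, dz\wedge(b\cdot\omega_0-\gamma\omega_1)+h^{-1}|a|^2c\,d\bar z\wedge dz .
\end{equation*}
Work modulo $\omega_0,\omega_1,\omega_2$, so that $dz\equiv dc\equiv0$. Then $d\chi\equiv h^{-1}|a|^2c\,d\bar z$, while Lemma~\ref{hololemma} gives $y\cdot da\equiv-h^{-1}|a|^2\lambda c\,d\bar z$. These two contributions cancel in
\begin{equation*}
dy\cdot a \, = \, d\left(\frac fc-\lambda\chi\right)-y\cdot da \, \equiv \, \frac{\psi_{z\bar z}}{c}\,d\bar z .
\end{equation*}
Thus $r=\psi_{z\bar z}/|c|^2$, and the theorem follows.
\end{proof}

Three cases of Theorem~\ref{mainthm} deserve comment.

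\medskip

(\emph{The case $Q_+=0$.}) Here $L$ is austere by~\eqref{Aeq}. We may take $\lambda=0$ and twist by any harmonic $1$-form on $\Sigma$. This is the analogue, for every $p\ge4$, of the result for minimal surfaces in~\cite[Corollary 2.5]{KL}.

\medskip

(\emph{The case $Q_+Q_-\ne0$.}) No open subset of $L$ is minimal, so $N^*L$ itself is not special Lagrangian. Nevertheless, by Lemma~\ref{hololemma}, equation~\eqref{maineq} has the holomorphic solutions $\lambda=\pm\sqrt{-Q_+/Q_-}$ on $\Sigma$ or on a double cover. So $L$ is a twisted-austere base, with no further condition on the splitting.

\medskip

(\emph{The case of a cone with $p=5$.}) Let $w:\Sigma\to S^{n-1}$ be a conformal minimal immersion. Take $x_0=0$, $D=\R w$ and $\xi=w_z$. Since $w_{z\bar z}=-hw$, we have $b=-w$ and $Q_-=1$. Moreover $Q_+dz^4=(w_{zz}\cdot w_{zz})dz^4$ is the quartic Hopf differential. It vanishes where the ellipse of curvature $\{\real(e^{it}a)\}$ is a circle. We obtain the following.

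\begin{cor} \label{spherecor}
Let $n\ge6$, and let $w$ be a simply connected, linearly full minimal surface in $S^{n-1}$ whose ellipse of curvature is everywhere nondegenerate and non-circular. Then the tangent variety $L^5$ of the cone over $w$ is not minimal on any open set. It forms a twisted-austere pair with~\eqref{mueq} whenever $\lambda^2=-w_{zz}\cdot w_{zz}$ and $\eta$ is harmonic.
\end{cor}

Here fullness and real analyticity rule out totally geodesic open subsets of $L$.

\section{Twisted conormal bundles with no austere base} \label{essentialsec}

As Remark~\ref{lowdimrmk} shows, one special Lagrangian submanifold can be a twisted conormal bundle in several ways. To control all of them we determine the lines that it contains. Let $X=X_\mu$ be a special Lagrangian submanifold given by Theorem~\ref{mainthm}, with $Q_+$, $Q_-$ and $\eta$ nowhere zero. Define a vector bundle of rank $n-4$ over $\Sigma$ by
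\begin{equation} \label{Eeq}
E \, = \, \{(v,k)\in D\oplus K : \, k\cdot a=\lambda\,v\cdot b\} \, \subset \, T^*\R^n .
\end{equation}
By~\eqref{coframeeq} and~\eqref{yeq}, each fibre of $X\to\Sigma$ is invariant under translation by the corresponding fibre of $E$.

\begin{lemma} \label{linelemma}
There is a dense open subset of $X$ in which every line segment has its direction in $E$.
\end{lemma}
\begin{proof}
Consider a segment in $X$ with constant velocity $(\dot x,\dot y)$, and evaluate all $1$-forms on this velocity. Let $(v,k)$ be a local section of $E$. As $E\subset TX$ and $X$ is Lagrangian, we have $v\cdot\dot y-k\cdot\dot x=0$. Differentiating along the segment gives $\dot v\cdot\dot y=\dot k\cdot\dot x$. By~\eqref{dxeq},~\eqref{dyDeq} and~\eqref{dyxieq} with $\tau=0$,
\begin{align*}
\dot v\cdot\dot y&=2\real\left(\lambda(\dot v\cdot b)\,\omega_2-(v\cdot b)\,\dot z\,(\lambda\omega_1+\sigma\omega_2)\right), \\
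\dot k\cdot\dot x&=2\real\left((\dot k\cdot a)\,\omega_2-(k\cdot a)\,\dot z\,\omega_1\right).
\end{align*}
The terms in $\omega_1$ agree by~\eqref{Eeq}. Differentiating the relation in~\eqref{Eeq} and using Lemma~\ref{hololemma}, we find $\lambda\dot v\cdot b-\dot k\cdot a=(k\cdot a_z-v\cdot(\lambda b)_z)\dot z$. Hence
\begin{equation} \label{lineeq}
\real\left(c\,\dot z^2\,\Lambda(v,k)\right)=0, \qquad \text{where } \Lambda(v,k)=k\cdot a_z-v\cdot(\lambda b)_z-\sigma\,v\cdot b .
\end{equation}
The real linear map $\Lambda:E\to\C$ is onto on a dense open subset of $X$. Indeed, over a dense subset of $\Sigma$ there is $\nu\in N$ with $\Lambda(0,\nu)\ne0$. There is also an element of $E$ with $v\cdot b\ne0$, and its image is a nonconstant holomorphic function of $c$, because $\sigma=\delta-\psi_z/c^2$.

On this subset~\eqref{lineeq} forces $\dot z=0$. Then $u$, $c$, $\chi$ and $y\cdot a$ are affine functions along the segment. By~\eqref{yeq} so is $\psi_z/c$, and hence $c$ is constant. Now~\eqref{yeq} says that $(\dot x,\dot y)\in E$.
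\end{proof}

Suppose that an open subset $U$ of $X$ is congruent to an open subset of a twisted conormal bundle whose base has codimension $q'\ge1$. The congruence takes some Lagrangian subspace $P$ to $0\times\R^n$. Up to isometry, the base is then the image of $U$ under the orthogonal projection $F:X\to P^\perp$. The fibres of $F$ in $U$ are open in $q'$-planes, so Lemma~\ref{linelemma} gives
\begin{equation} \label{PEeq}
P\cap E=P\cap TX \quad\text{and}\quad \dim(P\cap E)=q' \qquad \text{on a dense open subset of } U.
\end{equation}
There may be many such $P$, because linear projections of $L$, and of the dual tangent variety, give rise to cylindrical bases. The next lemma deals with these. For a subspace $W\subset\R^n$, let $\Pi_W$ be the orthogonal projection onto $W$, and put $a_W=\Pi_{W\cap K}\,a$. We call $W$ \emph{admissible} at a point of $\Sigma$ if there
\begin{equation*}
W+N=\R^n, \qquad W\cap N\ne0, \qquad a_W\cdot a_W\ne0 .
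\end{equation*}
This is an open condition on the point, and $\dim(W\cap N)$ is constant where it holds.

\begin{lemma} \label{projectionlemma}
Consider a real analytic, nondegenerate austere splitting for which the fibres of $H$ together span $\R^n$. Over the set where $W$ is admissible, $\Pi_W\circ x$ is an immersion of $L$ into $W$ with normal bundle $W\cap N$, and it is not minimal on any open set.
\end{lemma}
\begin{proof}
The condition $W+N=\R^n$ says that $W^\perp\cap TL=0$, which gives the first claim. For $\nu\in W\cap N$, the second fundamental form is still the tensor $A^\nu$ in~\eqref{Aeq}. Its trace depends only on the new quotient metric on $TL/\ker\omega_2$. The orthogonal complement of $\Pi_W(D\oplus H)$ in $W$ is $W\cap K$, so this metric is $|2\real(\omega_2a_W)|^2$. Thus the trace is given by~\eqref{Aeq} with $|a|^2$ and $Q_+$ replaced by $|a_W|^2$ and $a_W\cdot a_W$.

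As before, a minimal open subset must be totally geodesic. It then has a nonzero constant normal vector in $W\cap N$. This vector is orthogonal to $H$ over an open subset of $\Sigma$, and hence everywhere, contrary to the hypothesis.
\end{proof}

Put $N_+=N$ and $N_-=\{v\in D:v\cdot b=0\}$. Assume that $b\wedge\bar b\ne0$ if $\operatorname{rank}D\ge2$, so that the dual splitting is nondegenerate whenever $N_-\ne0$. For a Lagrangian subspace $P$, let
\begin{equation*}
W_+=\{y:(0,y)\in P\}, \qquad\qquad W_-=\{x:(x,0)\in P\}.
\end{equation*}
Both spaces $W_\pm\cap N_\pm$ embed in $P\cap E$. We say that a point of $\Sigma$ is \emph{generic for $P$} if one of the following holds there:
\begin{itemize}
\item[$(0)$] $P\cap E=0$;
\item[$(+)$] $P\cap E=0\times(W_+\cap N_+)$, and $W_+$ is admissible;
\item[$(-)$] $P\cap E=(W_-\cap N_-)\times0$, and $W_-$ is admissible for the dual splitting.
\end{itemize}
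Each of these conditions is open, because $\dim(P\cap E)$ is upper semicontinuous.

\begin{thm} \label{essentialthm}
Let $5\le p<n$. There is a real analytic twisted-austere pair $(L^p,\mu)$ in $\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] No open subset of $L$ is minimal, is part of a cylinder, or lies in a hyperplane.
\item[(b)] No open subset of $X_\mu$ is congruent to an open subset of a twisted conormal bundle over a minimal submanifold of $\R^n$ of positive codimension.
\end{enumerate}
\end{thm}
\begin{proof}
Fix an orthogonal decomposition $\R^n=D_0\oplus H_0\oplus K_0$ with dimensions $p-4$, $2$, $q+2$, and a unit isotropic vector $\xi_0\in(H_0)_\C$. Choose non-isotropic vectors $a_0\in(K_0)_\C$ and $b_0\in(D_0)_\C$ with $a_0\wedge\bar a_0\ne0$, and with $b_0\wedge\bar b_0\ne0$ if $p\ge6$. Choose $\lambda_0$ with $a_0\cdot a_0+\lambda_0^2\,b_0\cdot b_0=0$. We call these data the \emph{model}.

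Let $\mathcal O\subset\SO(n)^m$ be the open set of Lemma~\ref{positionlemma}, and apply Lemma~\ref{existencelemma} to it. We get a real analytic austere splitting over a rectangle $\Sigma$. At each point of a segment $\Gamma\subset\Sigma$ it is a rotated copy of the model, and the rotations at certain points $s_1,\dots,s_m\in\Gamma$ form an element of $\mathcal O$. Shrink the rectangle around $\Gamma$ so that the open conditions imposed on $a_0$ and $b_0$ hold throughout. Let $\lambda$ be the holomorphic solution of~\eqref{maineq} that corresponds to $\lambda_0$ along $\Gamma$, and let $\eta=\real dz$.

By the choice of $\mathcal O$, the fibres of $H$ span $\R^n$, and so do those of $N$. By analyticity, no nonzero constant vector is normal to, or tangent to, an open subset of $L$. In particular no open subset is totally geodesic. So Theorem~\ref{mainthm} applies, and~\eqref{Aeq} completes the proof of (a).

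Suppose that (b) fails, and let $P$, $F$ and $q'$ be as in~\eqref{PEeq}. Since $X=X_\mu$ is connected and analytic, the dimensions of $P\cap E$ and $P\cap TX$ are at least $q'$ everywhere, and equal $q'$ on a dense open set $X'$. On $X'$ the local images of $F$ are submanifolds of codimension $q'$ in $P^\perp$. Their mean curvature vector is an analytic function on $X$ divided by a power of the analytic function $|\Lambda^{n-q'}dF|^2$. It vanishes on an open set, and hence on all of $X'$.

By the choice of $\mathcal O$, some $s_j$ is generic for $P$. Case $(0)$ is excluded because $q'\ge1$. So $(+)$ or $(-)$ holds on a neighbourhood of $s_j$, and we work over that neighbourhood.

In case $(+)$, write $P^\perp=(W_+\times0)\oplus V$ orthogonally, which is possible because $P$ is Lagrangian. The first component of $F$ is $\Pi_{W_+}x$, so $F$ maps into $\Pi_{W_+}(L)\times V$. This product has codimension $\dim(W_+\cap N_+)=q'$, so the local images of $X'$ are open in it. Hence $\Pi_{W_+}(L)$ has a minimal open subset, contradicting Lemma~\ref{projectionlemma}.

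In case $(-)$, write $P^\perp=(0\times W_-)\oplus V$. The first component of $F$ is now $\Pi_{W_-}y$. By~\eqref{yeq}, $y$ lies in $H\oplus K$ and has nonzero $H$-component, so it lies in the tangent variety of the dual splitting. The same argument contradicts Lemma~\ref{projectionlemma} for that splitting.
\end{proof}

\section{Two explicit examples} \label{examplesec}

Both examples use a consequence of the Gauss parametrization of Dajczer--Gromoll~\cite{DG}: \emph{if a minimal hypersurface has a Gauss map of constant rank two, then its Gauss image is a minimal surface in the sphere.} To see this, let $\nu$ be the Gauss image and $\varrho$ the support function on it. The hypersurface is $\varrho\nu+\nabla\varrho+v$, where $v$ ranges over an open subset of the normal bundle of $\nu$ in the sphere. Its two nonzero principal curvatures are the reciprocals of the eigenvalues of $\varrho I+\nabla^2\varrho+A^v$. So this operator is trace-free for an open set of $v$, which forces $\tr A^v=0$.

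\subsection{A complete example in $\C^6$}

Let $\zeta_1=1$ and $\zeta_2=\bar\zeta_3=\frac14(1+i\sqrt{15})$, and put $\vartheta_j=2\real(\zeta_jz)$. Since $\vartheta_1=2(\vartheta_2+\vartheta_3)$, all three angles are defined on the torus $\Sigma$ with coordinates $\vartheta_2,\vartheta_3$ modulo $2\pi$. In the $j$th summand of $\R^6=\R^2\oplus\R^2\oplus\R^2$, let $e_j=(\cos\vartheta_j,\sin\vartheta_j)$ and $f_j=(-\sin\vartheta_j,\cos\vartheta_j)$. With $(r_1,r_2,r_3)=(\sqrt7,2,2)/\sqrt{15}$, set
\begin{equation*}
w=\sum_jr_je_j, \qquad \xi=w_z=\sum_jr_j\zeta_jf_j, \qquad a=w_{zz}=-\sum_jr_j\zeta_j^2e_j, \qquad \nu=f_1-\sqrt7(f_2+f_3).
\end{equation*}
We have $\sum r_j^2\zeta_j^2=0$ and $w_{z\bar z}=-w$, so $w$ is a flat minimal torus in $S^5$. The vectors $\real a$ and $\imag a=-\frac14(e_2-e_3)$ are orthogonal, with squared lengths $\frac78$ and $\frac18$. Hence $Q_+=\frac34$. The bundle $N$ is spanned by $\nu$, and $\nu\cdot a_z=-\frac{15}4r_1\ne0$. Taking $\lambda=\frac{\sqrt3}2i$ and $\eta=2\real dz$, and solving~\eqref{yeq}, we obtain
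\begin{equation} \label{exampleeq}
\begin{aligned}
x&=s\,w+2\real(c\,\xi), \\
y&=\sqrt3\real(ic\,\bar\xi)+\tfrac87\real(c^{-1})\real a+\left(8\imag(c^{-1})-4\sqrt3\,s\right)\imag a+t\,\nu,
\end{aligned}
\end{equation}
for $z\in\Sigma$, $c\in\C\setminus\{0\}$ and $s,t\in\R$.

\begin{thm} \label{completethm}
Equations~\eqref{exampleeq} define a proper, and hence complete, special Lagrangian immersion of $T^3\times\R^3$ into $\C^6$. It is a twisted conormal bundle over a hypersurface, and it has property (b) of Theorem~\ref{essentialthm}.
\end{thm}
\begin{proof}
It is special Lagrangian by Theorem~\ref{mainthm}. The terms in each line of~\eqref{exampleeq} are mutually orthogonal, so a bound on $|x|+|y|$ bounds $s$, $t$, $c$ and $c^{-1}$. This proves properness.

Let $P$ satisfy~\eqref{PEeq}. The bundle $E$ is spanned by $(0,\nu)$ and $(w,k)$, where $k=\sqrt3(e_2-e_3)$. Over any open subset of $\Sigma$, the values of $\nu$ span $\R^6$, as do those of $w$. If $(0,\nu)\in P$ over an open set, then $P=0\times\R^6$. The base is then $L$, which is not minimal on any open set.

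Otherwise, over some open set, $P\cap E$ is spanned by $(w,k+t\nu)$ for a function $t$. Then $P$ is the graph of a symmetric matrix $S$ with $Sw=k+t\nu$, and so $Sw\cdot w=0$. A nonzero complex number is a sum of two unit complex numbers in at most one way, so there are no coincidences among the nonconstant characters $e^{i(\pm\vartheta_j\pm\vartheta_l)}$. It follows that $S$ is a scalar on each summand $\R^2$, and therefore $t=0$.

The base is now a hypersurface in $P^\perp$ with normal $(-k,w)$. Its Gauss image is isometric, as a submanifold, to the torus $w'=\sum r_j'e_j$ with $(r_1',r_2',r_3')=(1,\sqrt7,\sqrt7)/\sqrt{15}$. If $w'$ were minimal, then $\Delta w'$ would be parallel to $w'$, so the three covectors $d\vartheta_j$ would have equal length in the induced flat metric. That metric would then be a multiple of $|dz|^2$. But $w'_z\cdot w'_z=\sum r_j'^{\,2}\zeta_j^2=-\frac34$. So this base is not minimal either.
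\end{proof}

\subsection{A four-dimensional base}

When $p=4$ we have $D=0$ and $Q_-=0$, so Theorem~\ref{mainthm} gives only austere bases. We use instead an austere cone that lies in a quadric.

\begin{thm} \label{fourthm}
There is a twisted-austere pair $(L^4,\mu)$ in $\R^5$ such that no open subset of $L$ is minimal or is part of a cylinder.
\end{thm}
\begin{proof}
For $\alpha>0$, define a map into $\R^5=\C\oplus\C\oplus\R$ by
\begin{equation*}
w=w^\alpha(s,t)=\left((2+\cos s)e^{2it},\ (1+2\cos s)e^{it},\ \alpha\sin s\right).
\end{equation*}
The vectors $w,w_s,w_{ss}$ are linearly independent, and $w_t$ is nonzero and orthogonal to them. Direct calculation gives
\begin{align*}
(5+4\cos s)(w_{ss}+w)+w_{tt}+2(w_s\sin s-w\cos s)&=0, \\
(5+4\cos s)\,|w\wedge w_s|^2-|w|^2|w_t|^2&=2(\alpha^2-5)(2+\cos s)^2(1+2\cos s)^2 .
\end{align*}
By the first identity, the second fundamental form of the surface $w/|w|$ in $S^4$ satisfies $\mathrm{II}_{tt}=-(5+4\cos s)\mathrm{II}_{ss}\ne0$. The coordinates are orthogonal, so the second identity shows that this surface is minimal if $\alpha^2=5$, and is not minimal on any open set otherwise. (For $\alpha^2=5$ it is the bipolar surface of Lawson's $\tau_{3,1}$~\cite{La}.)

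Let $Z$ be the cone over $w^{\sqrt5}$. It is austere, so $N^*Z$ is special Lagrangian. It lies in the quadric $Sx\cdot x=0$, where $S=\operatorname{diag}(1,1,-1,-1,-\frac35)$, so $Sx$ is normal to $Z$ at $x$. Put $T=(I+S^2)^{-1/2}$, and apply to $N^*Z$ the unitary map
\begin{equation*}
(x,y)\mapsto\left(T(y-Sx),\,-T(x+Sy)\right).
\end{equation*}
As $(x,y)\mapsto(x,y-Sx)$ is a diffeomorphism of $N^*Z$, the image projects onto $T(Z^\vee)$, where $Z^\vee$ is the image of $N^*Z$ under $(x,y)\mapsto y$. The latter map has rank four wherever $A^y\ne0$. Near such a point we therefore get a twisted-austere pair whose base $L$ is an open piece of the hypersurface $T(Z^\vee)$.

On $N^*Z$ we have $x\cdot y=0$, and so $x\cdot dy=0$. Hence the normal to $L$ at $Ty$ is $T^{-1}x$, which is a multiple of $w^\alpha$ with $\alpha^2=17/5$. So the Gauss image of $L$ is not minimal on any open set, and the same holds for $L$. Finally, the normals along any open subset span $\R^5$, which excludes cylinders.
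\end{proof}

Together with Theorem~\ref{essentialthm} and the results of~\cite{IK} recalled in Remark~\ref{lowdimrmk}, this gives a sharp statement.

\begin{cor}
A twisted-austere pair whose $p$-dimensional base is neither austere nor a cylinder on any open set exists if and only if $p\ge4$.
\end{cor}

\section{Conclusion} \label{conclusionsec}

For $p\ge5$, and in every codimension, the equations of~\cite{KL} produce special Lagrangian submanifolds that cannot be obtained by twisting over any austere base of positive codimension. We have not classified all solutions. In particular, the example of Theorem~\ref{fourthm} is congruent to a conormal bundle, and we do not know whether Theorem~\ref{essentialthm}(b) can hold with $p=4$.

All of our bases contain lines. By Proposition~\ref{signatureprop} this is forced when $p$ is odd. For even $p\ge4$, we do not know whether a twisted-austere base with an invertible shape operator must be austere.

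\appendix

\section{Existence of austere splittings} \label{existencesec}

Both appendices refer to the model fixed in the proof of Theorem~\ref{essentialthm}. The density argument below is the standard one for control systems on compact Lie groups~\cite{JS}.

\begin{lemma} \label{existencelemma}
Let $\mathcal O\subset\SO(n)^m$ be open. There are an open rectangle $\Sigma\subset\C$ containing a real segment $\Gamma$, points $s_1,\dots,s_m\in\Gamma$, and an analytic map $\Phi:\Sigma\to\SO(n)$ with the following properties. The bundles $\Phi D_0$, $\Phi H_0$, $\Phi K_0$ form an austere splitting with $x_0=0$. At each point of $\Gamma$, a frame with value $\xi=\Phi\xi_0$ has $a=\Phi a_0$ and $b=\Phi b_0$. Finally, $(\Phi(s_1),\dots,\Phi(s_m))\in\mathcal O$.
\end{lemma}
\begin{proof}
Let $\mathfrak k=\so(D_0)\oplus\so(H_0)\oplus\so(K_0)$. For $a\in(K_0)_\C$ and $b\in(D_0)_\C$, define $\Psi\in\so(n,\C)$ by
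\begin{equation*}
\Psi\xi_0=a, \qquad \Psi\bar\xi_0=b, \qquad \Psi v=-(v\cdot b)\xi_0 \ \ (v\in D_0), \qquad \Psi k=-(k\cdot a)\bar\xi_0 \ \ (k\in K_0).
\end{equation*}
Let $\mathfrak m$ be the space of the real matrices $\Psi+\bar\Psi$. Define $J:\mathfrak k\oplus\mathfrak m\to\mathfrak m$ to be zero on $\mathfrak k$, with $J(\Psi+\bar\Psi)=i\Psi-i\bar\Psi$. We have $[\mathfrak k,\mathfrak m]\subset\mathfrak m$. Also $\Psi\bar\Psi$ and $\bar\Psi\Psi$ preserve the three summands of $\R^n\otimes\C$, so $[Y,JY]\in\mathfrak k$ for $Y\in\mathfrak m$. Hence, with $z=s+it$,
\begin{equation} \label{CKeq}
Y_t \, = \, JY_s+[Y,JY]
\end{equation}
is a Cauchy--Kovalevskaya system for a function $Y$ with values in $\mathfrak k\oplus\mathfrak m$. For polynomial initial data it has an analytic solution on a rectangle around any compact real segment. Equation~\eqref{CKeq} is the integrability condition for $\Phi^{-1}d\Phi=Y\,ds+JY\,dt$, which we solve with $\Phi(0)=I$. If the $\mathfrak m$-component of $Y$ is $\Psi+\bar\Psi$, then $\Phi^{-1}\Phi_z\in\mathfrak k_\C+\Psi$. This gives~\eqref{splittingeq}, and identifies the vectors in~\eqref{structureeq} as $\Phi a$ and $\Phi b$.

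Let $Y_0\in\mathfrak m$ correspond to $(a_0,b_0)$. We take $Y(s,0)=Y_0+\beta(s)$ with $\beta(s)\in\mathfrak k$, and it remains to choose $\beta$. Let $G$ be the closure of the semigroup generated by all $\exp(s(Y_0+\beta))$ with $s>0$ and $\beta\in\mathfrak k$. A closed subsemigroup of a compact group is a subgroup, so $G$ is a Lie group whose Lie algebra $\mathfrak g$ contains $\mathfrak k$ and $Y_0$.

The space $[\so(K_0),Y_0]$ is a nonzero subspace of $H_0\wedge K_0$, which is irreducible under $\mathfrak k$ because $\dim K_0\ge3$. So $\mathfrak g\supset\so(H_0\oplus K_0)$. Since $b_0\ne0$, the algebra $\mathfrak g$ then meets $D_0\wedge(H_0\oplus K_0)$ nontrivially, and this space is irreducible under $\so(D_0)\oplus\so(H_0\oplus K_0)$. Thus $G=\SO(n)$.

Consequently some piecewise constant $\beta$, and some $0<s_1<\dots<s_m$, give $(\Phi(s_j))\in\mathcal O$. A polynomial close enough to $\beta$ in $L^1[0,s_m]$ does the same.
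\end{proof}

\section{A general position lemma} \label{positionsec}

The conditions $(0)$, $(+)$ and $(-)$ involve only the values of $D,K,a,b,\lambda$ at one point. We call $g\in\SO(n)$ generic for $P$ if the model rotated by $g$ satisfies one of them. In this appendix, $E$ and $N_\pm$ denote the spaces belonging to the model.

\begin{lemma} \label{positionlemma}
Let $m>n(n+1)/2$. There is an open set $\mathcal O\subset\SO(n)^m$ such that every $(g_1,\dots,g_m)\in\mathcal O$ has the following properties. The spaces $g_jH_0$ span $\R^n$, and so do the spaces $g_jN_+$. For every Lagrangian subspace $P$, at least one $g_j$ is generic for $P$.
\end{lemma}
\begin{proof}
All the sets below are semialgebraic, so we may count dimensions. First fix $P$. We claim that almost every $g$ is generic for $P$.

Let $e=(v,k)\in E$ be a unit vector with $v\ne0$ and $k\ne0$. As $v\perp k$, the orbit $\SO(n)e$ has dimension $2n-3$. It meets $P$ inside the unit sphere of $P$, which has dimension $n-1$. So $\{g:ge\in P\}$ has codimension at least $n-2$. The unit sphere of $E$ has dimension $n-5$. Hence for almost every $g$, each vector of $P\cap gE$ lies in $\R^n\times0$ or in $0\times\R^n$. Being a subspace, $P\cap gE$ then equals $0\times(W_+\cap gN_+)$ or $(W_-\cap gN_-)\times0$.

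Next, for almost every $g$ we have either $W_+\cap gN_+=0$ or $W_++gN_+=\R^n$. If the intersection is nonzero, the second alternative gives $\dim(W_+\cap gK_0)\ge3$. The subspace $W_+\cap gK_0$ is constant on the coset $g\,\SO(K_0)$, and some element of that coset moves $\real a_0$ and $\imag a_0$ into it. So $a_{W_+}\cdot a_{W_+}$ is an analytic function on the coset that takes the value $a_0\cdot a_0\ne0$. It is therefore nonzero almost everywhere. The same argument applies to $W_-$ when $N_-\ne0$, and the claim follows.

The $m$-tuples with no entry generic for $P$ thus form a set of codimension at least $m$. The Lagrangian Grassmannian has dimension $n(n+1)/2<m$, so the union of these sets over all $P$ is semialgebraic of positive codimension. Since $m\ge n$, the tuples violating a spanning condition also form a set of positive codimension. We take $\mathcal O$ to be the complement of the closures of these two sets.
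\end{proof}

\end{document}
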